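\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\BG{\mathbb G}\newcommand\BK{\mathbb K}\newcommand\BN{\mathbb N}
\newcommand\BR{\mathbb R}\newcommand\BX{\mathbb X}\newcommand\BY{\mathbb Y}
\newcommand\BZ{\mathbb Z}\newcommand\OBN{\overline{\mathbb N}}
\newcommand\fra{\mathfrak a}\newcommand\frp{\mathfrak p}
\newcommand\cD{\mathcal D}\newcommand\cK{\mathcal K}\newcommand\cL{\mathcal L}
\newcommand\cM{\mathcal M}\newcommand\cU{\mathcal U}
\newcommand\al{\alpha}\newcommand\be{\beta}\newcommand\de{\delta}
\newcommand\la{\lambda}\newcommand\om{\omega}\newcommand\vp{\varphi}
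\newcommand\vep{\varepsilon}\newcommand\bc{\mathbf c}\newcommand\e{\mathrm e}
\newcommand\wrt{\,\mathrm d}
\newcommand\ip[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\supp}{supp}

\title[Sharp Marcinkiewicz multiplier theorems]{Sharp Marcinkiewicz-type multiplier theorems\\ on noncompact symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Marcinkiewicz-type multiplier theorem on products of noncompact symmetric spaces of arbitrary ranks, and determine exactly the smoothness it requires: more than $n_j|1/p-1/2|$ derivatives on a factor of dimension $n_j$. We also show that Marcinkiewicz conditions adapted to the walls of the Weyl chambers imply $L^p$ boundedness, for $p\neq2$, if and only if the space is a product of rank one spaces.
\end{abstract}

\maketitle

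\section{Introduction}

By H\"ormander's theorem \cite{Ho}, a function $m$ on $\BR^n$ such that
$$
|\partial^\be m(\xi)|\le C\,|\xi|^{-|\be|}\qquad (|\be|\le N)
$$
is an $L^p$ Fourier multiplier for all $p$ in $(1,\infty)$ as soon as $N>n/2$. For a given $p$ it is enough that $N>n|1/p-1/2|$, as Calder\'on and Torchinsky showed \cite{CT}. Marcinkiewicz conditions are the multiparameter form of these inequalities. They allow singularities along co-ordinate subspaces, and their Euclidean theory with minimal smoothness is developed in \cite{CaS,GS}.

Now let $\BX=\BG/\BK$ be a symmetric space of the noncompact type of dimension $n$ (the notation is explained in Section~\ref{s:back}). Fix $p$ in $(1,\infty)\setminus\{2\}$ and put $\de=|2/p-1|$. Clerc and Stein \cite{CS} found that every spherical multiplier $m$ of $L^p(\BX)$ is a bounded Weyl-invariant holomorphic function in the tube $T_p$ over the polyhedron with vertices $w\de\rho$, $w\in W$. We write $m_{\de\rho}=m(\cdot+i\de\rho)$ for its boundary value over a vertex. After the work of several authors, among them Stanton and Tomas \cite{ST2}, Anker \cite{A1} proved that a H\"ormander condition of order $N>n|1/p-1/2|$ is sufficient, provided that $m$ has no singularities on the boundary of $T_p$. Ionescu \cite{I1,I2} allowed boundary singularities, at the cost of more derivatives. In rank one, Wr\'obel \cite{W} showed that it is enough for $m_{\de\rho}$ to be a Euclidean $L^p$ multiplier if $m$ satisfies, at infinity, a H\"ormander condition of order $N>(n+3)/2$.

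Marcinkiewicz conditions were introduced in this setting by Meda and Wr\'obel \cite[Theorem~1.1]{MW}. Their theorem concerns products of rank one spaces, of dimensions $n_j$, and requires $N_j>(n_j+3)/2$ derivatives in the $j$th variable. They proposed the study of such conditions in higher rank. Our first result removes the restriction on the ranks and gives the exact number of derivatives.

\begin{theorem}\label{t:int}
Let $\BX=\BX_1\times\dots\times\BX_d$, where $\BX_j$ is a symmetric space of the noncompact type of dimension $n_j$ and arbitrary rank. Let $p\in(1,\infty)\setminus\{2\}$ and let $N_1,\dots,N_d$ be positive integers. Consider the bounded Weyl-invariant holomorphic functions $m$ in $T_p$ such that
\begin{equation}\label{f:int}
\big|\partial_{\la_1}^{\be_1}\cdots\partial_{\la_d}^{\be_d}m_{\de\rho}(\la)\big|\le C\,|\la_1|^{-|\be_1|}\cdots|\la_d|^{-|\be_d|}\qquad(|\be_j|\le N_j)
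\end{equation}
on the set where no $\la_j$ vanishes. All these functions are multipliers of $L^p(\BX)$ if and only if
$$
N_j>n_j\,\Big|\frac1p-\frac12\Big|\qquad (j=1,\dots,d).
$$
\end{theorem}

For instance, on the product of two hyperbolic planes one derivative in each variable is enough for every $p$, where \cite{MW} requires three. Theorem~\ref{t:main} below is more precise. It allows fractional orders of smoothness, and separate orders for large and for small $\la_j$. The exact threshold for small $\la_j$ is $\ell_j|1/p-1/2|$, where $\ell_j$ is the rank of $\BX_j$. Both endpoints are excluded.

On an irreducible factor, \eqref{f:int} is a one-parameter condition. One might hope to allow singularities on all the walls, by imposing on each Weyl chamber the classical Marcinkiewicz condition in the co-ordinates given by its simple roots. In invariant form, and with derivatives of all orders, this reads
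\begin{equation}\label{f:wall}
\big|\partial_{v_1}\cdots\partial_{v_k}m_{\de\rho}(\la)\big|\le C_k\prod_{i=1}^k\ \sum_{\al\in\Sigma^+}\frac{|\ip\al{v_i}|}{|\ip\al\la|}
\qquad(k\ge1,\ v_i\in\fra^*,\ \la\text{ regular}).
\end{equation}
Our second result says exactly when this is possible.

\begin{theorem}\label{t:wall}
Let $\BX$ be a symmetric space of the noncompact type and let $p\in(1,\infty)\setminus\{2\}$. Every bounded Weyl-invariant holomorphic function in $T_p$ satisfying \eqref{f:wall} is a multiplier of $L^p(\BX)$ if and only if $\BX$ is a product of rank one spaces.
\end{theorem}

The counterexamples are imaginary powers of an explicit invariant differential operator. More generally, a Weyl-stable family of subspaces is an admissible singular set only if it comes from the product structure of $\BX$ (Theorem~\ref{t:sub}). The obstruction is the one in Fefferman's theorem on the disc \cite{F}. A related phenomenon is the divergence of polyhedral Fourier sums on compact Lie groups, found by Stanton and Tomas \cite{ST1}.

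In \cite{MW} the kernel is split into local and global parts, and each part is computed from an asymptotic expansion. We split the multiplier instead. The low frequencies are transferred to $\fra$. As in \cite{I1,I2,CMW,MW,W}, this is done in Iwasawa co-ordinates; our expansions are applied only to a fixed Gaussian, so they use up no derivatives of $m$. The remaining analysis rests on a weighted Plancherel inequality, which we obtain by Anker's support argument \cite{A1} and which passes to products without loss.

Section~\ref{s:back} collects the facts that we need, and Section~\ref{s:conv} contains the transference result. In Section~\ref{s:stat} we state the main result and split the multiplier operator into pieces $B_J$, which are estimated in Section~\ref{s:BJ}. The necessity of the conditions is proved in Section~\ref{s:sharp}, and Theorem~\ref{t:wall} in Section~\ref{s:wall}.

The letters $C$ and $c$ stand for positive constants whose values may change at each occurrence.

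\section{Background and preliminary results}\label{s:back}

\subsection{Preliminaries on symmetric spaces}
Unless another source is given, the facts in this section may be found in \cite{GV,H1,H2}. Let $\BG$ be a connected noncompact semisimple Lie group with finite centre, $\BK$ a maximal compact subgroup, $\mathfrak g=\mathfrak k\oplus\frp$ the Cartan decomposition and $\fra$ a maximal abelian subspace of $\frp$. Put $n=\dim\frp$ and $\ell=\dim\fra$. We identify $\fra^*$ with $\fra$, extend the inner product bilinearly to $\fra_{\mathbb C}$, and write $\la^2=\ip\la\la$. The symbols $\Sigma^+$, $m_\al$, $\rho$, $\fra^+$ and $W$ denote the positive roots, their multiplicities, their half sum with multiplicities, the open positive chamber and the Weyl group. The simple roots are $\al_1,\dots,\al_\ell$, and $e_1,\dots,e_\ell$ is the dual basis. We write $H\preceq H'$ if $H'-H$ is a nonnegative combination of simple roots. If $H\succeq0$, in particular if $H\in\overline{\fra^+}$, then $\rho(H)\ge c|H|$. If $Y\in\overline{\fra^+}$, then $X\preceq Y$ for all $X$ in $\conv(WY)$.

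Let $\BN$ and $\OBN$ be the nilpotent groups given by the positive and the negative roots. For $x$ in $\BG$ define $x^+\in\overline{\fra^+}$ and $H(x)\in\fra$ by $x\in\BK\e^{x^+}\BK$ and $x\in\BK\e^{H(x)}\BN$. Put $|x|=|x^+|$ and $H^+=(\e^H)^+$. Then
\begin{equation}\label{f:cartan}
|x^+-y^+|\le\min\big(|x^{-1}y|,|yx^{-1}|\big),\qquad H\preceq H^+\preceq(b\,\e^H)^+\quad(b\in\BN,\ H\in\fra);
\end{equation}
the second relation comes from Kostant's convexity theorem. The density of Haar measure in Cartan co-ordinates is a multiple of $\Theta=\prod_{\al>0}(2\sinh\al)^{m_\al}\le\e^{2\rho}$. For all positive $\vep$ and $M$,
\begin{equation}\label{f:Nbar}
\int_{\OBN}(1+|v|)^M\,\e^{-(1+\vep)\rho(H(v))}\wrt v<\infty .
\end{equation}
Without the first factor this is the convergence of Harish-Chandra's integral for the $\bc$ function. That factor is harmless: $\e^{4\rho(H(v))}$ is a polynomial in $\log v$ which tends to infinity, so it dominates a positive power of $|\log v|$, whence $|v|\le C(1+\rho(H(v)))$.

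We set $\widehat h(\la)=\int_\fra h(H)\,\e^{-i\la(H)}\wrt H$. The spherical transform $\widetilde k$ of a $\BK$--bi-invariant function $k$ is the Fourier transform of its Abel transform, and $k=c\int\widetilde k(\la)\,\vp_\la\,|\bc(\la)|^{-2}\wrt\la$. The Plancherel density satisfies $|\bc(\la)|^{-2}\le C(1+|\la|)^{n-\ell}$. If $D$ is a left-invariant differential operator, $\la\in\fra$ and $\eta\in\fra^+$, then
\begin{equation}\label{f:phi}
|D\vp_\la(x)|\le C(1+|\la|)^{C}(1+|x|)^C\e^{-\rho(x^+)},\qquad \vp_{i\eta}(x)\le C_\eta\,\e^{(\eta-\rho)(x^+)} .
\end{equation}
We shall use the \emph{support theorem} \cite{A1,A2}: if $\widetilde k=\widehat h$ and $h$ is supported in a compact convex $W$-invariant set $S$, then $k$ is supported in $\BK\e^S\BK$. We also use \emph{Herz's principle} \cite{He}: if $k\ge0$ is bi-invariant, then convolution with $k$ has norm at most $\int_\BG k\,\vp_{i|2/r-1|\rho}$ on $L^r(\BX)$.

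Throughout, $\om$ is the convolution of $\mathbf 1_{\fra^+}$ with a smooth nonnegative radial function of integral one, supported in the unit ball. Thus $\sum_{w\in W}\om\circ w=1$.

\subsection{Expansions of spherical functions}
If $\widetilde k$ is rapidly decreasing, Harish-Chandra's expansion gives
\begin{equation}\label{f:HC}
k(\e^H)=c\,\e^{-\rho(H)}\sum_\mu\e^{-\mu(H)}\int_\fra\widetilde k(\la)\,\frac{\Gamma_\mu(\la)}{\bc(-\la)}\,\e^{i\la(H)}\wrt\la\qquad(H\in\fra^+).
\end{equation}
Here $\mu$ runs over the nonnegative integer combinations of simple roots, and $\Gamma_0=1$. The functions $\Gamma_\mu(\la)$ and $\bc(-\la)^{-1}$ are holomorphic near $\fra+i\overline{\fra^+}$, and on that set
\begin{equation}\label{f:Gang}
|\bc(-\la)^{-1}|\le C(1+|\la|)^C,\qquad|\Gamma_\mu(\la)|\le C(1+|\mu|)^C .
\end{equation}
The second estimate is Gangolli's \cite{G}. Since the polynomial growth matters to us, we recall the reason for it. The coefficients $a_\mu$ of the series $\e^{-\rho}\Theta^{1/2}\sum\Gamma_\mu\e^{-\mu}$ satisfy a recursion
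$\ip\mu{\mu-2i\la}\,a_\mu=\sum_{\al>0}\sum_{k\ge1}c_\al\, k\,a_{\mu-2k\al}$, with real constants $c_\al$, and $|\ip\mu{\mu-2i\la}|\ge|\mu|^2$. Hence the maximum $A_l$ of $|a_\mu|$ over the $\mu$ of height $l$ satisfies $A_l\le Cl^{-1}\sum_{i<l}A_i$, and grows polynomially. So do the coefficients of $\e^\rho\Theta^{-1/2}$.

\subsection{Multipliers and product spaces}\label{s:prod}
Let $\BY$ be a product of symmetric spaces of the noncompact type and Euclidean spaces. We denote by $M_p(\BY)$ the space of bounded Weyl-invariant functions whose multiplier operators are bounded on $L^p(\BY)$, with the operator norm. Duality and the geodesic symmetry give $M_p(\BY)=M_{p'}(\BY)$. So from now on
$$
1<p<2,\qquad\de=2/p-1 .
$$
Let $T_p=\fra+i\operatorname{int}\conv(W\de\rho)$. If $m=\widehat h$ is bounded and holomorphic in $T_p$ and $\eta\in\conv(W\de\rho)$, then $m_\eta$ denotes the Fourier transform of $\e^\eta h$. It equals $m(\cdot+i\eta)$ for interior $\eta$, and is the weak$^*$ limit of these functions in $L^\infty$ for boundary $\eta$.

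When $\BX=\BX_1\times\dots\times\BX_d$, a subscript $j$ marks the objects attached to $\BX_j$, and we take $\om=\om_1\otimes\dots\otimes\om_d$. Dilations act componentwise; for example $2^k\la=(2^{k_1}\la_1,\dots,2^{k_d}\la_d)$. For $1<q<\infty$ and $s\in[0,\infty)^d$ we use the product Sobolev norm
$$
\|f\|_{q,s}=\Big\|\prod_j(I-\Delta_{\fra_j})^{s_j/2}f\Big\|_{L^q(\fra)} .
$$
The following properties are standard (see \cite[Ch.~2]{ScT}). If $1<q_1\le q$ and $\chi$ is supported in a fixed compact set, then $\|\chi f\|_{q_1,s}\le C\|\chi\|_{C^N}\|f\|_{q,s}$ for some $N$. Dilation by $r_j$ in the $j$th variable increases the norm by a factor at most $C\max(r_j,1/r_j)^{s_j+\ell_j}$. Finally, let $f=\sum_\nu\Pi_\nu f$, $\nu\in\{0,1,\dots\}^d$, be the inhomogeneous product Littlewood--Paley decomposition, so that the spectrum of $\Pi_\nu f$ lies in $\prod_j\{|H_j|\le2^{\nu_j+1}\}$. Then $\|\Pi_\nu f\|_q\le C\,2^{-\nu\cdot s}\|f\|_{q,s}$.

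\section{Boundedness results for convolution operators}\label{s:conv}

The following transference result is our tool for the low frequencies. For results of this kind on trees and in rank one, see \cite{CMW,GMM,W}.

\begin{proposition}\label{p:tr}
Let $\BX'$ be a second symmetric space of the noncompact type, or a point. Let $m(\la,\la')$ be a bounded Weyl-invariant holomorphic function in the tube $T_p$ of $\BX\times\BX'$. Then
$$
\big\|\e^{-2\la^2}m\big\|_{M_p(\BX\times\BX')}\le C\,\big\|m_{(\de\rho,0)}\big\|_{M_p(\fra\times\BX')} .
$$
\end{proposition}

For $Y$ in $\fra$, let $\cK(\cdot,Y)$ be the bi-invariant function with spherical transform $\e^{-\la^2}\sum_w\e^{-i\la(wY)}$. For $b$ in $\BN$ put
$$
V_b(H,Z)=\e^{\rho(H)}\,\om(H+Z)\,\cK(b\,\e^H,H+Z)\qquad(H,Z\in\fra).
$$
Suppose that $g=\e^{\de\rho}h$ is bounded. The function $k=\int\om(Y)h(Y)\cK(\cdot,Y)\wrt Y$ has spherical transform $\e^{-\la^2}\sum_w\widehat{\om h}(w\la)$, which equals $\e^{-\la^2}\widehat h$ when $h$ is $W$-invariant. Moreover
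\begin{equation}\label{f:rep}
\e^{2\rho(H)/p}\,k(b\,\e^H)=\int_\fra g(H+Z)\,\e^{-\de\rho(Z)}\,V_b(H,Z)\wrt Z .
\end{equation}
By \eqref{f:HC},
\begin{equation}\label{f:ser}
\cK(\e^X,Y)=\e^{-\rho(X)}\sum_{w,\mu}\e^{-\mu(X)}\,\gamma_\mu(X-wY)\qquad(X\in\fra^+),
\end{equation}
where $\widehat\gamma_\mu(\la)=c\,\e^{-\la^2}\Gamma_\mu(\la)/\bc(-\la)$. A shift of contour and \eqref{f:Gang} give
\begin{equation}\label{f:gamma}
|\gamma_\mu(X)|\le C_\eta(1+|\mu|)^C\,\e^{-\eta(X)}\qquad(X\in\fra,\ \eta\in\overline{\fra^+}).
\end{equation}
Let $\partial_j$ be the derivative in $H$ along $e_j$, and set $\cD=\prod_{j=1}^\ell(\partial_j+\partial_j^2)$.

\begin{lemma}\label{l:V}
The following hold, with constants independent of $b$:
\begin{enumerate}
\item[(i)] for every multi-index $\be$ we have $|\partial_H^\be V_b(H,Z)|\le C(1+|H|+|Z|)^C$ and
$$
\e^{-\de\rho(Z)}\,|\partial_H^\be V_b(H,Z)|\le C(1+|H|)^C\,\e^{-c|Z|-c|H^+-H|};
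$$
\item[(ii)] there is $\vep>0$ such that $|\cD V_b(H,Z)|\le C\e^{-c|H|}$ whenever $|b|+|Z|+|H^+-H|\le\vep|H|$;
\item[(iii)] $\displaystyle\iint\e^{-\de\rho(Z)}\,|\cD V_b(H,Z)|\,(1+|H|+|Z|)^\ell\wrt H\wrt Z\le C(1+|b|)^C$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with (i). Let $R$ be the distance from $x^+$ to $\conv(WY)$. Split the Gaussian whose Fourier transform is $\e^{-\la^2}$ into smooth radial pieces supported where $l-1\le|H|\le l+1$, $l\ge0$. Each derivative of the $l$th piece is $O(\e^{-Ml})$ for every $M$. By the support theorem, this piece does not contribute to $\cK(x,Y)$ when $R>l+1$. Hence the inversion formula and \eqref{f:phi} give, for left-invariant $D$,
\begin{equation}\label{f:K}
|D_x\partial_Y^\be\cK(x,Y)|\le C_M(1+|x|)^C\,\e^{-\rho(x^+)-MR}.
\end{equation}
Take $x=b\,\e^H$ and $Y=H+Z\in\supp\om$. Since $|x|\le|Y|+R$, \eqref{f:cartan} yields
$$
|\partial_H^\be V_b(H,Z)|\le C_M(1+|H|+|Z|)^C\,\e^{-c|H^+-H|-MR}.
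$$
Choose $Y_0\in\overline{\fra^+}$ with $|Y-Y_0|\le1$, and $X_0\in\conv(WY_0)$ with $|x^+-X_0|\le R+1$. Then $Z$ lies within $R+2$ of $(Y_0-X_0)+(x^+-H)\succeq0$. Therefore $\rho(Z)\ge c|Z|-C(1+R)$, and (i) follows by taking $M$ large.

We turn to (ii). We may assume that $r=|H|$ is large. Choose $j$ with $\al_j(H^+)\ge2c_0r$, where $c_0>0$ depends only on $\BX$. We claim that, for small $\vep$,
\begin{equation}\label{f:diff}
|V_b(H'+\tau e_j,Z)-V_b(H',Z)|\le C\,\e^{-\vep r/2}
\end{equation}
whenever $0\le\tau\le1$ and $H'$ is at bounded distance from $H$. This implies (ii). Indeed, each term of $\cD$ has order at most $2\ell$ and contains the factor $\partial_j$. The corresponding difference quotient of $V_b$, with step $\tau$, is $O(\tau^{-2\ell}\e^{-\vep r/2})$ by \eqref{f:diff}, and differs from the derivative by $O(\tau r^C)$ by (i). It remains to take $\tau=\e^{-\vep r/(8\ell)}$.

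To prove \eqref{f:diff}, write $b=b_1b_2$, where $\log b_1$ and $\log b_2$ belong to the sums of the positive root spaces with $\al(e_j)=0$ and with $\al(e_j)>0$, respectively. Both logarithms are polynomials in $\Ad b$, so $|b_1|\le C(1+\vep r)$ and $|\log b_2|\le C\e^{C\vep r}$. Every root with $\al(e_j)>0$ is at least $2c_0r$ at $H^+$. Hence, for small $\vep$,
\begin{equation}\label{f:b2}
\big|\e^{-H'-\tau e_j}\,b_2\,\e^{H'+\tau e_j}\big|\le C\e^{-c_0r}.
\end{equation}
The Cartan decomposition of the centralizer of $e_j$ gives $b_1\e^{H'}=k_1\e^Xk_2$, where $k_1,k_2\in\BK$ fix $e_j$ and $\al_i(X)\ge0$ for $i\ne j$. Thus $(b_1\e^{H'+te_j})^+=X+te_j$ for large $t$. Comparison with $H^++te_j$ by means of \eqref{f:cartan} shows that $|X-H^+|\le C(1+\vep r)$. In particular $\al_j(X)\ge c_0r$, so the identity holds for all $t\ge0$, and $H'\preceq X$.

The point $X$ may be on a wall, where \eqref{f:ser} is not available. We therefore put
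$$
\zeta=\e^{-\vep r},\qquad X'=X+\zeta(e_1+\dots+e_\ell),\qquad Y=H'+Z .
$$
By \eqref{f:b2}, $(b\,\e^{H'+\tau e_j})^+=X'+\tau e_j+O(\zeta)$. Also $\om(Y+\tau e_j)=\om(Y)$, because $\al_j(Y)$ is large. From \eqref{f:K} and \eqref{f:ser} we obtain
$$
V_b(H'+\tau e_j,Z)=\om(Y)\,\e^{\rho(H'-X')}\sum_{w,\mu}\e^{-\mu(X'+\tau e_j)}\,\gamma_\mu\big(X'-wY+\tau(e_j-we_j)\big)+O(r^C\zeta).
$$
The factor in front of the sum is at most one and does not depend on $\tau$. The terms with $we_j=e_j$ and $\mu(e_j)=0$ do not depend on $\tau$ either. The terms with $\mu(e_j)>0$ add up to $O(\zeta^{-C}\e^{-c_0r})$, by \eqref{f:gamma} with $\eta=0$. If $we_j\ne e_j$, then $e_j-w^{-1}e_j\succeq0$, and the coefficient of $\al_j$ in this vector is $|e_j-w^{-1}e_j|^2/2>0$. Consequently
$$
\ip{e_j}{X'-wY}\ge\ip{e_j-w^{-1}e_j}{H^+}-C(1+\vep r)\ge cr ,
$$
and these terms add up to $O(\zeta^{-C}\e^{-cr})$, by \eqref{f:gamma} with $\eta=e_j$. The exponents $c$ and $C$ here do not depend on $\vep$, so \eqref{f:diff} holds when $\vep$ is small.

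Finally we prove (iii). Choose $\vep'\le\vep$ so small that, by (ii), $\e^{-\de\rho(Z)}|\cD V_b|\le C\e^{-c|H|}$ where $|b|+|Z|+|H^+-H|\le\vep'|H|$. This region contributes $O(1)$. On its complement, (i) bounds the integrand by $C(1+|b|)^C(1+|H|)^{-\ell-1}\e^{-c|Z|}$.
\end{proof}

Put $u(t)=\max(1-\e^{-t},0)$ and $U=\prod_ju\circ\al_j$. Since $u'+u''$ is the Dirac mass at $0$, a multiple of $U$ is a fundamental solution of $\cD$ supported in $\overline{\fra^+}$. For a kernel on $\fra$ whose values are operators on $L^p(\BX')$, let $\|\cdot\|_{Cv_p}$ be its convolution norm on $L^p(\fra\times\BX')$. This norm is invariant under translation and modulation. Hence multiplication by the Fourier transform of a measure increases it by a factor no larger than the total variation of the measure.

\begin{lemma}\label{l:cut}
Let $h$ be such a kernel, continuous, compactly supported and $W$-invariant, and let $g=\e^{\de\rho}h$. Then
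$\|g\,U(\cdot-H_0)\|_{Cv_p}\le C(1+|H_0|)^\ell\,\|g\|_{Cv_p}$ for every $H_0$ in $\fra$.
\end{lemma}

\begin{proof}
The function $\eta\mapsto\|\e^\eta h\|_{Cv_p}$ is $W$-invariant, and logarithmically convex by the three lines theorem. So it is at most $\|g\|_{Cv_p}$ on $\conv(W\de\rho)$. The $j$th simple reflection subtracts a positive multiple of $\al_j$ from $\rho$. Therefore there is $\vep_0$ in $(0,1/2)$ such that
$$
\Big\|g\prod_{j\in I}\e^{-\vep\al_j}\Big\|_{Cv_p}\le\|g\|_{Cv_p}\qquad\big(0<\vep\le\vep_0,\ I\subset\{1,\dots,\ell\}\big).
$$
Let $u_\vep(t)=\e^{\vep t}(1-u(t))$. Its Fourier transform $(\vep-i\xi)^{-1}(1-\vep+i\xi)^{-1}$ has $L^1$ norm at most $C/\vep$, and
$$
U(H-H_0)=\prod_j\Big[1-\e^{-\vep\al_j(H)}\,\e^{\vep\al_j(H_0)}\,u_\vep\big(\al_j(H-H_0)\big)\Big].
$$
Now expand the product and take $\vep=\vep_0/(1+|H_0|)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:tr}]
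First let $h$ and $g$ be as in Lemma~\ref{l:cut}, and let $k$ be the operator-valued kernel with $\widetilde k=\e^{-\la^2}\widehat h$. By Lemma~\ref{l:V}~(i), $V_b(\cdot,Z)$ and its derivatives decay exponentially on every translate of $-\overline{\fra^+}$. Hence
$$
V_b(H,Z)=c\int_\fra\cD V_b(H_0,Z)\,U(H-H_0)\wrt H_0 .
$$
We insert this in \eqref{f:rep}. The kernel $H\mapsto g(H+Z)\,U(H-H_0)$ is a translate of $g\,U(\cdot-H_0-Z)$, so Lemma~\ref{l:cut} and Lemma~\ref{l:V}~(iii) give
\begin{equation}\label{f:slice}
\big\|H\mapsto\e^{2\rho(H)/p}k(b\,\e^H)\big\|_{Cv_p}\le C(1+|b|)^C\,\|g\|_{Cv_p}.
\end{equation}
Next we use the transference argument of \cite{I1,CMW}. Identify $\BX$ with the group $\OBN\e^\fra$, with left Haar measure $\e^{2\rho(H)}\wrt v\wrt H$. Convolution with $k$ takes $f$ to
$\iint k(v\e^H)\,f(x\,\e^{-H}v^{-1})\wrt H\wrt v$.
Right translation by $v^{-1}$ is an isometry of $L^p$. After multiplying functions by $\e^{2\rho/p}$, right translation by $\e^{-H}$ becomes $\e^{2\rho(H)/p}$ times the ordinary translation by $H$ in $\fra$. So the norm of the operator on $L^p(\BX\times\BX')$ is at most
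$$
\int_{\OBN}\big\|H\mapsto\e^{2\rho(H)/p}k(v\e^H)\big\|_{Cv_p}\wrt v .
$$
Each $v$ lies in $\BK\,b\,\e^{H(v)}$ for some $b\in\BN$ with $|b|\le2|v|$, and then $k(v\e^H)=k(b\,\e^{H+H(v)})$. By \eqref{f:slice} the integrand is at most $C(1+|v|)^C\e^{-2\rho(H(v))/p}\|g\|_{Cv_p}$. By \eqref{f:Nbar} the norm is at most $C\|g\|_{Cv_p}$.

Now suppose that $A=\|m_{(\de\rho,0)}\|_{M_p(\fra\times\BX')}$ is finite. Let $h(H)$ be the operator on $\BX'$ whose multiplier is the inverse Fourier transform of $\e^{-\la^2}m(\la,\la')$ in $\la$, evaluated at $H$. Then $h$ is $W$-invariant, and $g=\e^{\de\rho}h$ is the kernel of $m_{(\de\rho,0)}$ convolved on $\fra$ with a modulated Gaussian. Thus $\|g\|_{Cv_p}\le CA$. Writing the Gaussian as a convolution of two Schwartz functions, we see also that $g$ is a bounded continuous function with values in the operators on $L^p(\BX')$. Take a radial $\chi\in C_c^\infty(\fra)$ with $\chi(0)=1$, and apply the first part of the proof to $\chi(\vep\,\cdot)\,h$. We obtain multipliers of norm at most $CA$, which converge boundedly and pointwise to $\e^{-2\la^2}m$ as $\vep\to0$.
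\end{proof}

\section{Statement of the main result}\label{s:stat}

Let $\BX=\BX_1\times\dots\times\BX_d$, where $\BX_j$ has dimension $n_j$ and rank $\ell_j$. Fix $\psi\in C_c^\infty(1/2,2)$ with $\sum_{k\in\BZ}\psi(2^{-k}t)=1$ for $t>0$, and put $\Psi(\la)=\prod_j\psi(|\la_j|)$.

\begin{definition}
Let $1<q<\infty$ and $s,\sigma\in(0,\infty)^d$. For $k\in\BZ^d$, let $s(k)_j=s_j$ if $k_j>0$, and $s(k)_j=\sigma_j$ if $k_j\le0$. We denote by $\cM_q(T_p;s,\sigma)$ the Banach space of Weyl-invariant holomorphic functions $m$ in $T_p$ such that
$$
\|m\|_{\cM}:=\sup_{T_p}|m|+\sup_{k\in\BZ^d}\big\|\Psi\,m_{\de\rho}(2^k\,\cdot)\big\|_{q,s(k)}<\infty .
$$
\end{definition}

Thus $s_j$ is the order of smoothness in $\la_j$ at infinity, and $\sigma_j$ is the order near the vertex.

\begin{theorem}\label{t:main}
Suppose that $p\in(1,\infty)\setminus\{2\}$ and $0<1/q\le|1/p-1/2|$. Then $\cM_q(T_p;s,\sigma)$ is contained in $M_p(\BX)$ if and only if
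\begin{equation}\label{f:cond}
s_j>n_j\,\Big|\frac1p-\frac12\Big|\quad\text{and}\quad\sigma_j>\ell_j\,\Big|\frac1p-\frac12\Big|\qquad(j=1,\dots,d).
\end{equation}
In that case $\|m\|_{M_p(\BX)}\le C\|m\|_\cM$.
\end{theorem}

\begin{remark}
Condition \eqref{f:int} places $m$ in $\cM_q(T_p;N,N)$ for every $q$, so the sufficiency in Theorem~\ref{t:int} follows from Theorem~\ref{t:main}. The hypothesis of \cite[Theorem~1.1]{MW}, which is imposed on the whole tube, implies \eqref{f:int} by passing to the boundary.

We do not determine the sharp orders when $1/q>|1/p-1/2|$. That problem is of a different nature. Already in rank one, sufficiency of $s>\max(n|1/p-1/2|,1/2)$ for $q=2$ would imply the Bochner--Riesz conjecture in $\BR^n$, by \eqref{f:rad} below.
\end{remark}

\noindent\textit{Outline of the proof of Theorem~\ref{t:main}.}
Necessity is proved in Section~\ref{s:sharp}. Assume \eqref{f:cond}, and fix an integer $M\ge2n+\max_j\max(s_j,\sigma_j)$. Put
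$$
Q_j=\la_j^2+\de^2|\rho_j|^2,\qquad E_j=\e^{-3Q_j}\sum_{l=0}^{M+1}\frac{(3Q_j)^l}{l!}.
$$
With $c_M=3^{M+2}/(M+1)!$ we have
\begin{equation}\label{f:cald}
1-E_j=c_M\int_0^1(tQ_j)^{M+2}\e^{-3tQ_j}\,\frac{\mathrm dt}t,\qquad c_M\int_0^\infty t^{M+2}\e^{-3t}\,\frac{\mathrm dt}t=1 .
\end{equation}
The operator with multiplier $m$ is the sum, over $J\subset\{1,\dots,d\}$, of the operators $B_J$ with multipliers
$$
m\,\prod_{j\in J}E_j\,\prod_{j\notin J}(1-E_j).
$$
The function $\e^{2\la_j^2}E_j$ is a Weyl-invariant polynomial times $\e^{-\la_j^2}$, so multiplication by it is bounded on $\cM_q(T_p;s,\sigma)$. Let $\rho_J=\sum_{j\in J}\rho_j$ and
$$
\BY=\prod_{j\in J}\fra_j\times\prod_{j\notin J}\BX_j .
$$
If $J$ is not empty, we apply Proposition~\ref{p:tr} to the space $\prod_{j\in J}\BX_j$. In every case the estimate for $B_J$ is reduced to the following proposition, applied to $m\prod_{j\in J}\e^{2\la_j^2}E_j$. \qed

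\begin{proposition}\label{p:BJ}
Under the hypotheses of Theorem~\ref{t:main}, if \eqref{f:cond} holds then
$$
\Big\|m_{\de\rho_J}\prod_{j\notin J}(1-E_j)\Big\|_{M_p(\BY)}\le C\|m\|_\cM\qquad\big(m\in\cM_q(T_p;s,\sigma)\big).
$$
\end{proposition}

\section{Analysis of the operators $B_J$}\label{s:BJ}

This section proves Proposition~\ref{p:BJ}. Set $m^\flat=m_{\de\rho_J}$ and $F=m_{\de\rho}$. \emph{For the rest of the section the notation refers to $\BY$}. That is, for $j\in J$ we reset
$$
n_j=\ell_j,\quad\rho_j=0,\quad W_j=\{1\},\quad\om_j=1,\quad Q_j=\la_j^2 .
$$
In this notation $m^\flat=\widehat h$, where $h$ is $W$-invariant and $\e^{\de\rho}h$ has Fourier transform $F$. Condition \eqref{f:cond} remains true. Choose $r>\max(4,p')$ so large that the numbers
$$
\de_1=1-2/r,\qquad q_1=2\de_1/\de
$$
satisfy $s_j>n_j/q_1$ and $\sigma_j>\ell_j/q_1$ for all $j$. Note that $2<q_1<q$.

Boundary values of Weyl-invariant holomorphic functions cannot be cut into pieces freely. We therefore define an operator from arbitrary data. If $g$ is a distribution on $\fra$ with bounded Fourier transform, let $S_z[g]$ be the operator on $\BY$ with multiplier
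$$
\sum_{w\in W}\big(\om\,\e^{-z\rho}g\big)^{\wedge}(w\la).
$$
This makes sense for all $z$ if $g$ has compact support. It also makes sense for all $g$ if $\operatorname{Re}z>0$, because $\om_j\e^{-z\rho_j}$ is then a Schwartz function for $j\notin J$. In particular
\begin{equation}\label{f:SL2}
\|S_\de[g]\|_{L^2\to L^2}\le C\|\widehat g\|_\infty .
\end{equation}
If $\e^{-\de\rho}g$ is $W$-invariant, the multiplier of $S_\de[g]$ is simply its Fourier transform.

\begin{lemma}\label{l:Pl}
Let $\kappa_j=(n_j-\ell_j)/2$. If $g$ has compact support and $\operatorname{Re}z=\de_1$, then the kernel $k$ of $S_z[g]$ satisfies
$$
\int_\BY|k(x)|^2\,\e^{2\de_1\rho(x^+)}\wrt x\le C(1+|z|)^C\,\|g\|_{2,\kappa}^2 .
$$
\end{lemma}

\begin{proof}
Take $\chi\in C_c^\infty(\BR)$ whose integer translates add up to one. For a family of integers $l=(l_j)_{j\notin J}$, put $g_l=g\prod_{j\notin J}\chi(\rho_j-l_j)$ and $\bar l=\sum l_j$. Then $\sum_l\|g_l\|_{2,\kappa}^2\le C\|g\|_{2,\kappa}^2$, by Leibniz's rule for integer orders and by interpolation in general. Let $k_l$ be the kernel of $S_z[g_l]$. The Plancherel formula gives
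$$
\|k_l\|_2\le C\|\om\,\e^{-z\rho}g_l\|_{2,\kappa}\le C(1+|z|)^C\,\e^{-\de_1\bar l}\,\|g_l\|_{2,\kappa}.
$$
For $j\notin J$ we have $\rho_j(H_j^+)\le\rho_j(H_j)+C$ on $\supp\om_j$, and the sublevel sets of $\rho_j(H_j^+)$ are compact, convex and $W_j$-invariant. By the support theorem, $k_l(x)=0$ unless $l_j\ge\rho_j(x_j^+)-C$ for all $j\notin J$. The Cauchy--Schwarz inequality then gives
$\e^{2\de_1\rho(x^+)}|k(x)|^2\le C\sum_l\e^{2\de_1\bar l}\,|k_l(x)|^2$,
and it remains to integrate.
\end{proof}

Let $I$ be the set of $t\in(0,\infty)^d$ with $t_j\le1$ for $j\notin J$. For $t\in I$ and $\nu\in\{0,1,\dots\}^d$ put
$$
D_j=2^{\nu_j}t_j^{1/2},\qquad\Omega_j=t_j^{-n_j/2}\min\big(D_j^{n_j},D_j^{\ell_j}\big),\qquad\Omega(t,\nu)=\prod_j\Omega_j .
$$
Then $\Omega_j=2^{\ell_j\nu_j}$ for $j\in J$, while
\begin{equation}\label{f:Om}
2^{\ell_j\nu_j}\le\Omega_j\le\min\big(2^{n_j\nu_j},\,t_j^{-n_j/2}\,2^{\ell_j\nu_j}\big)\qquad(j\notin J).
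\end{equation}
Let $\eta_j$ be the convolution of $(1+|\cdot|^2)^{-n_j}$ with $|\widehat\chi_j|^2$, where $0\ne\chi_j\in C_c^\infty(\fra_j)$, and let $\eta=\eta_1\otimes\dots\otimes\eta_d$. Then $\eta$ is comparable with $\prod(1+|\la_j|^2)^{-n_j}$, each of its derivatives is $O(\eta)$, and its inverse Fourier transform has compact support. Let $\Phi_\nu$ be the operator which multiplies inverse Fourier transforms by $\phi(2^{-\nu}H)$, where $\phi\in C_c^\infty(\fra)$ equals one on $\prod\{|H_j|\le2\}$. Thus $\Phi_\nu\Pi_\nu=\Pi_\nu$. For a function $a$ on $\fra$, define $g_{t,\nu,a}$ by
$$
\widehat g_{t,\nu,a}(\la)=(\eta\,\Phi_\nu a)(t^{1/2}\la).
$$
It is supported in $\prod\{|H_j|\le CD_j\}$, and
\begin{equation}\label{f:g}
\|\widehat g_{t,\nu,a}\|_\infty\le C\|a\|_\infty,\qquad\|g_{t,\nu,a}\|_{2,\kappa}^2\le C\,\|a\|_2^2\,\prod_jt_j^{-n_j/2}.
\end{equation}
We say that a family of operators has \emph{square function bound} $A$ on $L^{p'}$ if
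$\|(\sum|T_if_i|^2)^{1/2}\|_{p'}\le A\,\|(\sum|f_i|^2)^{1/2}\|_{p'}$
for all finite sequences $(T_i)$ in the family, and likewise on other Lebesgue spaces. The next proof follows the interpolation scheme of \cite{CT,GS}.

\begin{lemma}\label{l:sq}
For each $\nu$, the family
$$
\big\{\Omega(t,\nu)^{-1/q_1}\,S_\de[g_{t,\nu,a}]:\ t\in I,\ \|a\|_{q_1}\le1\big\}
$$
has square function bound $C(1+|\nu|)^C$ on $L^{p'}(\BY)$.
\end{lemma}

\begin{proof}
Suppose first that $\operatorname{Re}z=0$. For $j\notin J$ we have $D_j\le2^{\nu_j}$. On the ball of radius $C2^{\nu_j}$, the function $\om_j$ agrees with the convolution of a fixed test function and the characteristic function of a parallelepiped with sides $O(2^{\nu_j})$. The Fourier transform of this convolution has $L^1$ norm $O((1+\nu_j)^{\ell_j})$. As $\e^{-z\rho}$ is a character,
\begin{equation}\label{f:end0}
\|S_z[g_{t,\nu,a}]\|_{L^2\to L^2}\le C(1+|\nu|)^\ell\,\|a\|_\infty .
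\end{equation}

Next let $\operatorname{Re}z=\de_1$. By the support theorem, the kernel of $S_z[g_{t,\nu,a}]$ is supported where $|x_j|\le CD_j$ for all $j$. Lemma~\ref{l:Pl}, \eqref{f:g} and the Cauchy--Schwarz inequality give the pointwise estimate
\begin{equation}\label{f:pt}
\big|S_z[g_{t,\nu,a}]f\big|^2\le C(1+|z|)^C\,\Omega(t,\nu)\,\|a\|_2^2\ \big(|f|^2*A_t\big),
\end{equation}
where $A_t$ is the symmetric kernel
$$
A_t(x)=\prod_j\frac{\e^{-2\de_1\rho_j(x_j^+)}\,\mathbf 1_{\{|x_j|\le CD_j\}}}{\min(D_j^{n_j},D_j^{\ell_j})} .
$$
We claim that $f\mapsto\sup_{t\in I}|f|*A_t$ has norm at most $C(1+|\nu|)^d$ on $L^{1/\de_1}(\BY)$. It suffices to treat each factor separately. For $j\in J$, and for $j\notin J$ and $D_j\le1$, we use the Hardy--Littlewood maximal operator, which in the second case involves only balls of bounded radius. For $j\notin J$ and $1\le D_j\le2^{\nu_j}$, the $j$th factor is dominated by the single kernel
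$$
C(1+|x_j|)^{-\ell_j}\,\e^{-2\de_1\rho_j(x_j^+)}\,\mathbf 1_{\{|x_j|\le C2^{\nu_j}\}} .
$$
Since $2\de_1-1>0$, Herz's principle and \eqref{f:phi} bound its convolution norm on $L^{1/\de_1}(\BX_j)$ by
$$
C\int_{|H|\le C2^{\nu_j}}(1+|H|)^{-\ell_j}\,\e^{-2\de_1\rho_j(H)}\,\e^{(2\de_1-2)\rho_j(H)}\,\e^{2\rho_j(H)}\wrt H\le C(1+\nu_j).
$$
This proves the claim. Now $1/\de_1$ is the exponent conjugate to $r/2$. Summing estimates \eqref{f:pt} and testing against a function in $L^{1/\de_1}$, we find that the operators $\Omega(t,\nu)^{-1/2}S_z[g_{t,\nu,a}]$ with $\|a\|_2\le1$ have square function bound $C(1+|z|)^C(1+|\nu|)^{d/2}$ on $L^r(\BY)$.

To interpolate, take finitely many $t^{(i)}\in I$ and simple functions $a_i$ with $\|a_i\|_{q_1}\le1$. Let $a_i^\zeta=|a_i|^{q_1\zeta/2}\operatorname{sgn}a_i$, and consider the analytic family
$$
(f_i)\mapsto\Big(\Omega(t^{(i)},\nu)^{-\zeta/2}\,S_{\de_1\zeta}\big[g_{t^{(i)},\nu,a_i^\zeta}\big]f_i\Big),\qquad0\le\operatorname{Re}\zeta\le1 .
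$$
We have estimated it on $L^2(\ell^2)$ for $\operatorname{Re}\zeta=0$, in \eqref{f:end0}, and on $L^r(\ell^2)$ for $\operatorname{Re}\zeta=1$. At $\zeta=\de/\de_1=2/q_1$ we have $a_i^\zeta=a_i$ and $(1-\zeta)/2+\zeta/r=1/p'$. Stein's interpolation theorem gives the result for simple $a$. The general case follows by density, using \eqref{f:SL2} and the boundedness of $\Phi_\nu$ from $L^{q_1}$ to $L^\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:BJ}]
For $t\in I$, let $P_t$ and $T_t$ be the operators on $\BY$ with multipliers
$$
\prod_jt_jQ_j\,\e^{-t_jQ_j}\qquad\text{and}\qquad m^\flat\prod_j(t_jQ_j)^M\e^{-t_jQ_j}.
$$
By \eqref{f:cald}, the operator $T$ to be estimated satisfies
\begin{equation}\label{f:T}
(Tf,f')=c_M^d\int_I(T_tP_tf,P_tf')\,\frac{\mathrm dt}{t_1\cdots t_d}.
\end{equation}
The square function $(\int_I|P_tf|^2\wrt t/(t_1\cdots t_d))^{1/2}$ is bounded on $L^p(\BY)$ and on $L^{p'}(\BY)$. On a single factor this follows from Stein's Littlewood--Paley and maximal theorems for the heat semigroup \cite{St1}. Indeed, $Q_j$ is the multiplier of the positive Laplacian $\cL_j$ if $j\in J$, and of $\cL_j-(1-\de^2)|\rho_j|^2$ if $j\notin J$, in which case $t_j\le1$. These inequalities extend to Hilbert space valued functions by the Marcinkiewicz--Zygmund theorem, so they may be iterated.

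Since $t\mapsto T_t$ is norm continuous on $L^2$, a square function bound for $\{T_t\}$ extends from finite sums to integrals over $I$. In view of \eqref{f:T}, it is enough to prove that $\{T_t:t\in I\}$ has square function bound $C\|m\|_\cM$ on $L^{p'}(\BY)$.

We have $T_t=S_\de[g_t]$, where $\widehat g_t(\la)=(\eta a_t)(t^{1/2}\la)$ and
$$
a_t(\la)=\frac{F(t^{-1/2}\la)}{\eta(\la)}\prod_j\be_j^M\e^{-\be_j},\qquad\be_j=\la_j^2+2i\de\,t_j^{1/2}\ip{\la_j}{\rho_j}.
$$
Insert the partition of unity $F=\sum_k\Psi(2^{-k}\cdot)F$, and write $a_t=\sum_ka_{t,k}$ accordingly. Put $R_j=2^{k_j}t_j^{1/2}$. Then $a_{t,k}(R\,\cdot)$ is the product of $\Psi F(2^k\cdot)$ and a function whose derivatives near $\supp\Psi$ are all $O(\prod_j\min(R_j,1/R_j)^M)$, uniformly in $t\in I$. By Subsection~\ref{s:prod} and the choice of $M$,
$$
\|\Pi_\nu a_{t,k}\|_{q_1}\le C\|m\|_\cM\,2^{-\nu\cdot s(k)}\prod_j\min(R_j,1/R_j)^{n_j}.
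$$
We sum over $k_j>0$ and $k_j\le0$ separately, and obtain
$$
\|\Pi_\nu a_t\|_{q_1}\le C\|m\|_\cM\prod_{j\in J}\big(2^{-\nu_js_j}+2^{-\nu_j\sigma_j}\big)\prod_{j\notin J}\big(2^{-\nu_js_j}+t_j^{n_j/2}\,2^{-\nu_j\sigma_j}\big).
$$
By \eqref{f:Om} and the choice of $q_1$, there is $\vep>0$ such that
\begin{equation}\label{f:gain}
\Omega(t,\nu)^{1/q_1}\,\|\Pi_\nu a_t\|_{q_1}\le C\,2^{-\vep|\nu|}\,\|m\|_\cM\qquad(t\in I).
\end{equation}
Bernstein's inequality and the lower bound in \eqref{f:Om} show that $\sum_\nu\Pi_\nu a_t$ converges uniformly. So $T_t=\sum_\nu S_\de[g_{t,\nu,\Pi_\nu a_t}]$ in the operator norm of $L^2$, by \eqref{f:SL2}. Lemma~\ref{l:sq} and \eqref{f:gain} now give the square function bound $C\|m\|_\cM\sum_\nu(1+|\nu|)^C2^{-\vep|\nu|}$, which is finite.
\end{proof}

\section{Sharpness of the orders}\label{s:sharp}

We use the contraction of $\BX$ to its tangent space, a well-known device (compare \cite{D}). A $W$-invariant function $m$ on $\fra$ has a unique $\Ad\BK$-invariant extension to $\frp$, which we denote by $m^\natural$.

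\begin{lemma}\label{l:contr}
Suppose that $\|m^R\|_{M_p(\BX)}\le A$ for large $R$, and that $m^R(R\la)\to m(\la)$ almost everywhere as $R\to\infty$. Then $\|m^\natural\|_{M_p(\frp)}\le CA$.
\end{lemma}

\begin{proof}
For $f\in C_c^\infty(\frp)$ put $f_R(\e^X\BK)=f(RX)$. Its Helgason transform is
$\widetilde f_R(\la,k)=\int f_R(x)\,\e^{(i\la-\rho)(H(x^{-1}k))}\wrt x$.
As $R\to\infty$, $R\,H(\e^{-X/R}k)$ tends to the orthogonal projection of $-\Ad(k^{-1})X$ on $\fra$. Hence $R^n\widetilde f_R(R\la,k)\to\widehat f(\Ad(k)\la)$. Applying powers of the Laplacian to $f_R$, we see that these functions decrease rapidly in $\la$, uniformly in $R\ge1$ and $k$. By Stirling's formula, $R^{\ell-n}|\bc(R\la)|^{-2}$ tends to a multiple of $\prod_{\al>0}|\ip\al\la|^{m_\al}$, the density of Lebesgue measure on $\frp$ in polar co-ordinates. Let $B^R$ be the operator with multiplier $m^R$. The Plancherel formula and dominated convergence give
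$$
R^n(B^Rf_R,f'_R)\to c\int_\frp m^\natural\,\widehat f\ \overline{\widehat{f'}} .
$$
Since $R^n\|f_R\|_p\|f_R'\|_{p'}\to\|f\|_p\|f'\|_{p'}$, the lemma follows.
\end{proof}

If one of the classes in Theorems~\ref{t:int} and~\ref{t:main} is contained in $M_p(\BX)$, then the inclusion is continuous, by the closed graph theorem. By considering multipliers that depend only on $\la_j$, we may assume that $d=1$. So the next two propositions complete the proofs of both theorems. For the failure of the Euclidean H\"ormander theorem at the critical order, see Slav\'ikov\'a \cite{Sl}.

\begin{proposition}
If $s\le n\de/2$, then $\cM_q(T_p;s,\sigma)$ is not contained in $M_p(\BX)$. If moreover $s$ is an integer, the same is true of the class defined by \eqref{f:int} with $N=s$.
\end{proposition}

\begin{proof}
Assume the contrary. Let $F$ be continuous and supported in $[1,2]$. Write $\|F\|$ for $\|F(|\cdot|)\|_{q,s}$ in the first case, and for $\|F\|_{C^s}$ in the second. The function
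$$
m^R(\la)=\pi^{-\ell/2}\int_\fra F(|\xi|/R)\,\e^{-(\la-\xi)^2}\wrt\xi
$$
is entire, $W$-invariant and bounded in $T_p$ by $C\|F\|_\infty$. Its boundary value is the convolution of $F(|\cdot|/R)$ with a fixed modulated Gaussian. Outside the annulus $R/2\le|\la|\le4R$, all derivatives of this convolution are $O(\|F\|_\infty\e^{-c(R+|\la|)^2})$. So for large $R$ the norm of $m^R$ in the class under consideration is at most $C(\|F\|+\|F\|_\infty)$. Since $m^R(R\la)\to F(|\la|)$, Lemma~\ref{l:contr} gives
\begin{equation}\label{f:rad}
\|F(|\cdot|)\|_{M_p(\BR^n)}\le C\big(\|F\|+\|F\|_\infty\big).
\end{equation}
As the support of $F$ is fixed, the $L^p(\BR^n)$ norm of the kernel of $F(|\cdot|)$ obeys the same bound.

The sequence $a_l=l^{-1/2}(\log l)^{-1/p}$, $l\ge2$, is square summable. By the theorem of de Leeuw, Kahane and Katznelson \cite{LKK}, there is a continuous $2\pi$-periodic function $v$ with $|\widehat v(l)|\ge a_l$ for $l\ge2$. Define $u$ by $\widehat u(l)=(1+il)^{-s}\widehat v(l)$. It is the convolution of $v$ with an integrable function, hence continuous. It belongs locally to the Sobolev space $L^q_s$, and to $C^s$ if $s$ is an integer. Fix $0\ne\chi\in C_c^\infty(1,2)$, and let $K^\tau$ be the kernel in $\BR^n$ of $\chi(|\xi|)\,u(|\xi|+\tau)$. Then $\sup_\tau\|K^\tau\|_p<\infty$.

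The $l$th Fourier coefficient of $\tau\mapsto K^\tau(x)$ is $\widehat u(l)K_l(x)$, where $K_l$ is the kernel of $\chi(|\xi|)\,\e^{il|\xi|}$. Averaging in $\tau$, we see that $\sup_l|\widehat u(l)K_l|$ is in $L^p(\BR^n)$. By stationary phase, $|K_l(x)|\le C_N\,l^{-(n-1)/2}(1+||x|-l|)^{-N}$, while $\|K_l\|_2$ does not depend on $l$. Hence a fixed portion of the $L^2$ norm of $K_l$ is carried by a shell $||x|-l|\le C$, and the integral of $|K_l|^p$ over that shell is at least $c\,l^{(n-1)(1-p/2)}$. The shells have bounded overlap, and $sp\le n(1-p/2)$. Therefore
$$
\int_{\BR^n}\sup_l|\widehat u(l)K_l|^p\ge c\sum_{l\ge2}l^{-sp+(n-1)(1-p/2)}\,a_l^p\ge c\sum_{l\ge2}\frac1{l\log l}=\infty ,
$$
a contradiction.
\end{proof}

\begin{proposition}
If $\sigma\le\ell\de/2$, then $\cM_q(T_p;s,\sigma)$ is not contained in $M_p(\BX)$.
\end{proposition}

\begin{proof}
The class shrinks as $\sigma$ and $q$ increase, so we may assume that $\sigma=\ell\de/2>\ell/q$. Fix a closed cone in $\fra^+\cup\{0\}$ with nonempty interior. Let $\Lambda$ be the set of points $Y$ of $\sum\BZ e_j$ in this cone with $|Y|\ge R_0$, where $R_0$ is large. The numbers $a_Y=(|Y|^\ell\log|Y|)^{-1/p}$ satisfy
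$$
\sum_\Lambda|Y|^{2\sigma}a_Y^2<\infty,\qquad\sum_\Lambda a_Y^p=\infty .
$$
Take a Schwartz function $f\ne0$ with $\widehat f$ supported in $\{1/4\le|\la|\le1/2\}$. For a finite subset $\Lambda'$ of $\Lambda$ and independent random signs, put
$$
g=\sum_{Y\in\Lambda'}\pm a_Yf(\cdot-Y),\qquad m(\la)=\e^{-\la^2/2}\sum_w\big(\om\,\e^{-\de\rho}g\big)^\wedge(w\la).
$$
Then $m$ is bounded, holomorphic and $W$-invariant in $T_p$, and
$$
\e^{(\la+i\de\rho)^2/2}\,m_{\de\rho}(\la)=\widehat g(\la)-\big((1-\om)g\big)^\wedge(\la)+\sum_{w\ne1}\big(\om\,\e^{\de(w\rho-\rho)}g\big)^\wedge(w\la).
$$
Uniformly in $\Lambda'$ and in the signs, all derivatives of $g$ are bounded, and they decrease rapidly outside a slightly larger closed cone in $\fra^+\cup\{0\}$. In that cone, $1-\om$ has bounded support and $\e^{\de(w\rho-\rho)}$ decays exponentially for $w\ne1$. So all terms on the right except the first stay in a bounded set of Schwartz functions. By Khintchine's inequality, $\mathbb E\|\widehat g\|_{q,\sigma}^q\le C(\sum|Y|^{2\sigma}a_Y^2)^{q/2}$. Sobolev's embedding and the three lines theorem give $\sup_{T_p}|m|\le C(1+\|\widehat g\|_{q,\sigma})$. Altogether, $\mathbb E\|m\|_\cM^p\le C$.

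Suppose that the inclusion holds. The kernel of $\e^{-\la^2/2}$ is in $L^p(\BX)$, so the kernel $k$ of $\e^{-\la^2/2}m$ satisfies $\mathbb E\|k\|_p^p\le C$. By \eqref{f:rep} with $b$ the identity $e$, we have $k=\sum\pm a_Yk_Y$, where
$$
\e^{2\rho(H)/p}k_Y(\e^H)=\int_\fra f(H-Y+Z)\,\e^{-\de\rho(Z)}\,V_e(H,Z)\wrt Z .
$$
Let $Y\to\infty$ in $\Lambda$, with $H-Y$ bounded. The region $|Z|\ge|Y|^{1/2}$ contributes $o(1)$, by Lemma~\ref{l:V}~(i). Elsewhere $V_e(H,Z)=\gamma_0(-Z)+O(\e^{-c|Y|})$, by \eqref{f:ser} and \eqref{f:gamma} with $\eta=0$ and $\eta=\rho$. So the integral equals $(f*\e^{\de\rho}\gamma_0)(H-Y)+o(1)$. This convolution is not identically zero, since the Fourier transform of $\e^{\de\rho}\gamma_0$ is a nonzero analytic function. It follows that $\int_{|x^+-Y|\le C}|k_Y|^p\ge c$ for all $Y$ in $\Lambda$, if $R_0$ is large. These regions have bounded overlap, whence
$$
\mathbb E\|k\|_p^p\ge\int_\BX\sup_{Y\in\Lambda'}|a_Yk_Y|^p\ge c\sum_{Y\in\Lambda'}a_Y^p .
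$$
The right hand side is unbounded as $\Lambda'$ increases, a contradiction.
\end{proof}

\section{Singularities along the walls}\label{s:wall}

Let $\cU$ be a finite nonempty family of nonzero subspaces of $\fra$ which is permuted by $W$, and let $\pi_U$ be the orthogonal projection onto $U$. The Marcinkiewicz condition with singular subspaces $U^\perp$, $U\in\cU$, is
\begin{equation}\label{f:sub}
\big|\partial_{v_1}\cdots\partial_{v_k}m_{\de\rho}(\la)\big|\le C_k\prod_{i=1}^k\ \sum_{U\in\cU}\frac{|\pi_Uv_i|}{|\pi_U\la|}\qquad\Big(k\ge1,\ v_i\in\fra,\ \la\notin\bigcup_{U\in\cU}U^\perp\Big).
\end{equation}

\begin{theorem}\label{t:sub}
Every bounded Weyl-invariant holomorphic function in $T_p$ satisfying \eqref{f:sub} belongs to $M_p(\BX)$ if and only if each $U$ in $\cU$ is $W$-invariant. If $U\in\cU$ is not $W$-invariant and $u$ is real and nonzero, then
\begin{equation}\label{f:ex}
m(\la)=\prod_{U'\in W\cdot U}\big(1+|\rho|^2+(\pi_{U'}\la)^2\big)^{iu}
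\end{equation}
is such a function which does not belong to $M_p(\BX)$.
\end{theorem}

Theorem~\ref{t:wall} is the case $\cU=\{\BR\al:\al\in\Sigma^+\}$. Indeed, these lines are all $W$-invariant exactly when any two roots are proportional or orthogonal, that is, when all irreducible factors of $\BX$ have rank one.

\begin{proof}
Decompose $\BX$ into irreducible factors $\BX_j$. The $\fra_j$ are inequivalent irreducible $W$-modules, so a $W$-invariant subspace $U$ is a sum of some of them. For $v\in\fra_j$ we then have $|\pi_Uv|/|\pi_U\la|\le|v|/|\la_j|$. If all $U$ in $\cU$ are invariant, \eqref{f:sub} therefore implies \eqref{f:int} for all orders, and Theorem~\ref{t:int} applies.

Now suppose that $U$ is not invariant. In the closure of $T_p$, the real part of $1+|\rho|^2+(\pi_{U'}\la)^2$ is at least $1+|\pi_{U'}\operatorname{Re}\la|^2$. So the function \eqref{f:ex} is bounded, holomorphic and $W$-invariant in $T_p$, and satisfies \eqref{f:sub}. Assume that it is in $M_p(\BX)$. Lemma~\ref{l:contr}, applied to unimodular multiples of $m$, shows that $m_*^\natural\in M_p(\frp)$, where
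$$
m_*(\la)=\prod_{U'\in W\cdot U}|\pi_{U'}\la|^{2iu}.
$$

We restrict $m_*^\natural$ to a plane in which it is singular along a circle. Some root reflection does not preserve $U$, so there is a root $\be$ which belongs neither to $U$ nor to $U^\perp$. Put $b=\be/|\be|$. Choose $\la_0\in U^\perp$ such that $r_0:=\ip b{\la_0}>0$ and $\pi_{U'}\la_0\ne0$ for all $U'\ne U$ in the orbit of $U$. This is possible because these subspaces have the same dimension. Let $\la_1=\la_0-r_0b$, which is orthogonal to $\be$. Since $\pi_Ub\ne0$, the function $f(r)=m_*(\la_1+rb)$ is defined and continuous off a finite set, and
$$
f(r)=|r-r_0|^{2iu}f_0(r),
$$
where $f_0$ is unimodular and continuous at $r_0$. Let $X_\be\ne0$ be a root vector for $\be$, and let $\theta$ be the Cartan involution. The one-parameter subgroup of $\BK$ generated by $X_\be+\theta X_\be$ fixes $\la_1$ and acts by rotations, nontrivially, on the plane spanned by $b$ and $X_\be-\theta X_\be$. So $m_*^\natural(\la_1+y)=f(|y|)$ for $y$ in this plane. Moreover $m_*^\natural$ is continuous, as a function on $\frp$, at $\la_1+y$ for almost every such $y$. By de Leeuw's restriction theorem \cite{dL}, applied to mollifications of $m_*^\natural$, the function $f(|\cdot|)$ is in $M_p(\BR^2)$.

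We conclude as in Fefferman's proof \cite{F}, whose first step is due to Y.~Meyer. The multipliers $R^{2iu}f(|\cdot|/R)$ all have the same norm, and they act on $L^p(\BR^2;\ell^2)$ with this norm. Let $v_1,\dots,v_L$ be unit vectors, and modulate the $l$th component by $Rr_0v_l$. As $R\to\infty$,
$$
R^{2iu}f\big(|r_0v_l+y/R|\big)\to f_0(r_0)\,|\ip{v_l}y|^{2iu}
$$
boundedly and almost everywhere. So the operators $S_l$ with multipliers $|\ip{v_l}y|^{2iu}$ satisfy
\begin{equation}\label{f:Meyer}
\Big\|\Big(\sum_l|S_lf_l|^2\Big)^{1/2}\Big\|_p\le C\,\Big\|\Big(\sum_l|f_l|^2\Big)^{1/2}\Big\|_p ,
\end{equation}
with $C$ independent of the vectors and of their number.

For each $\vep>0$, Besicovitch's construction \cite[Ch.~X, \S1]{St2} gives $L$ rectangles $\mathcal R_l$ of size $1\times L^{-1}$ whose union has area less than $\vep$, and whose translates $\mathcal R_l+2v_l$ are disjoint. Here $v_l$ is a unit vector along the long side of $\mathcal R_l$. On the line, the kernel of $|\xi|^{2iu}$ is a nonzero multiple of $|t|^{-1-2iu}$ away from the origin. Its convolution with $\mathbf 1_{[0,1]}$ is thus a nonzero multiple of $t^{-2iu}-(t-1)^{-2iu}$ on $[2,3]$. Hence
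$\int_{\mathcal R_l+2v_l}|S_l\mathbf 1_{\mathcal R_l}|^p=c/L$,
with $c>0$ depending only on $u$ and $p$. For $f_l=\mathbf 1_{\mathcal R_l}$, the $p$th power of the left hand side of \eqref{f:Meyer} is therefore at least $c$. By H\"older's inequality, that of the right hand side is at most $C\vep^{1-p/2}$. This is impossible for small $\vep$.
\end{proof}

\begin{remark}
The failure occurs only at high frequencies. If $m$ is bounded, holomorphic and Weyl-invariant in $T_p$ and satisfies \eqref{f:wall}, then $m_{\de\rho}$ is in $M_p(\fra)$, by the classical Marcinkiewicz theorem applied in each chamber. So $\e^{-2\la^2}m$ is in $M_p(\BX)$, by Proposition~\ref{p:tr}.
\end{remark}

\end{document}
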